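\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\de}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the criterion for the $L^p$-dissipativity
of the two-dimensional elasticity operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent\textbf{Abstract.}
Cialdea and Maz'ya showed that the plane elasticity operator with Poisson
ratio $\nu$ is $L^p$-dissipative exactly when
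\[
\left(\frac12-\frac1p\right)^2\le\frac{2(\nu-1)(2\nu-1)}{(3-4\nu)^2}.
\]
We give a short self-contained proof. Sufficiency comes from two
applications of $2|st|\le s^2+t^2$, and necessity from one explicit family
of test functions. The same family also yields their criterion for the
systems $\de_h(\A^h(x)\de_h)$ with complex locally integrable
coefficients.\par}

\section{Introduction}

Consider, in a domain $\Omega\subset\R^n$, a matrix operator
\begin{equation}\label{A}
A=\de_h(\A^{hk}(x)\de_k),
\end{equation}
the $m\times m$ matrices $\A^{hk}$ having complex entries in
$L^1_{\rm loc}(\Omega)$. Repeated indices are summed, $1<p<\infty$ and
$p'=p/(p-1)$. On compactly supported $C^1$ vector functions $A$ has the form
\[
\LL(u,w)=\int_\Omega\lan\A^{hk}\de_ku,\de_hw\ran\,dx .
\]
As in \cite{CM05,CM06}, $A$ is called \emph{$L^p$-dissipative} when every
$u\in(C^1_0(\Omega))^m$ satisfies
\begin{equation}\label{def}
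\begin{aligned}
\Re\LL(u,|u|^{p-2}u)&\ge0 &&\text{in the case } p\ge2,\\
\Re\LL(|u|^{p'-2}u,u)&\ge0 &&\text{in the case } p<2.
\end{aligned}
\end{equation}

Scalar operators were studied in \cite{CM05}. For systems, the central
result is the criterion of Cialdea and Maz'ya \cite[Theorem 3]{CM06} for
two-dimensional elasticity, displayed in the abstract. They returned to it
in \cite{CM13} with a more direct proof, and the theory is collected in
\cite{CMbook}. Variable Lam\'e coefficients are treated by Dindo\v s, Li and
Pipher \cite{DLP} and, for functional dissipativity, in \cite{CM21}. The
question whether the same condition suffices for $n\ge3$ is Problem 43 of
\cite{Maz}; we do not address it.

The proof in \cite{CM06} starts by transforming \eqref{def} into an
inequality for $v=|u|^{(p-2)/2}u$. This takes a regularization at the zeros
of $v$ and a passage to the limit. Necessity then takes three more limits:
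a logarithmic cut-off is removed, a constant vector is sent to infinity, and
so is a frequency. Sufficiency rests on identities for four auxiliary
functions and on a suitably chosen parameter. The same steps for necessity
appear, together with a reduction of dimension, in \cite[Section 2]{DLP},
which follows \cite{CMbook}.

In Section \ref{sec:elast} we prove the criterion in full, for every plane
domain, every $p$ and every $\nu\ne1/2$. We work with \eqref{def} itself, so
that no transformed inequality and no regularization at the zeros are needed.
The form is written as a combination of three integrals, two of which
dominate the third. This gives sufficiency with no parameter to choose. The
case of equality suggests a test function, which gives necessity in a single
limit.

Several ingredients are borrowed. The functions $a,b,c,d$ below are, up to
signs and weights, the functions $X_1,X_2,Y_2,Y_1$ of \cite{CM06}. The
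vanishing of the integral of a Jacobian is the decisive fact there as well,
and the idea of perturbing a constant vector comes from the same paper. Rapid
oscillation is the classical way to derive the Legendre--Hadamard condition.
The contribution of this note is the simplification just described. It has
been compared step by step with \cite{CM06} and \cite[Section 2]{DLP};
for \cite{CM13} I rely on its abstract and on later accounts.

Section \ref{sec:sys} is not needed for the elasticity theorem. There the
same test function proves the other criterion for systems in \cite{CM06},
which concerns $\de_h(\A^h(x)\de_h)$. The angles of dissipativity computed
in that paper are not discussed.

\section{Elasticity in two dimensions}\label{sec:elast}

In this section $\Omega\subset\R^2$ and, as in \cite{CM06}, vector fields
are real. The operator is
\[
Eu=\Delta u+\gamma\nabla\dive u,\qquad \gamma=(1-2\nu)^{-1},
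\]
with any real $\nu\neq1/2$. Its form is
\[
\LL(u,w)=\int_\Omega\big(\nabla u:\nabla w+\gamma\dive u\,\dive w\big)\,dx,
\]
where $\nabla u=\{\de_ju_i\}$ is the Jacobian matrix and
$M:N=\operatorname{tr}(M^tN)$.

Given $u\in(C^1_0(\Omega))^2$, let $R(x)$ be the rotation matrix whose first
column is $u(x)/|u(x)|$, with $R(x)=I$ where $u(x)=0$. Define bounded
measurable functions $a,b,c,d$ by
\[
R^t(\nabla u)R=\begin{pmatrix}a&b\\c&d\end{pmatrix}.
\]
The matrix $R$ will never be differentiated. We agree that $|u|^0=1$
everywhere.

\begin{lemma}\label{lem}
Let $p\ge2$ and $u\in(C^1_0(\Omega))^2$. Put
\begin{gather*}
X=\int_\Omega|u|^{p-2}\big((p-1)a^2+d^2\big)dx,\qquad
Y=\int_\Omega|u|^{p-2}\big((p-1)b^2+c^2\big)dx,\\
Z=\int_\Omega|u|^{p-2}ad\,dx .
\end{gather*}
Then
\begin{gather}
\LL(u,|u|^{p-2}u)=(1+\gamma)X+Y+p\gamma Z,\label{id}\\
X\ge2\sqrt{p-1}\,|Z|,\qquad Y\ge2\sqrt{p-1}\,|Z|.\label{amgm}
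\end{gather}
\end{lemma}

\begin{proof}
For $\alpha\ge0$ the map $y\mapsto|y|^\alpha y$ is $C^1$. Its differential
multiplies vectors parallel to $y$ by $(1+\alpha)|y|^\alpha$ and vectors
orthogonal to $y$ by $|y|^\alpha$. Hence, at every point of $\Omega$,
\begin{equation}\label{chain}
R^t\,\nabla(|u|^\alpha u)\,R=|u|^\alpha
\begin{pmatrix}(1+\alpha)a&(1+\alpha)b\\c&d\end{pmatrix}.
\end{equation}
Conjugation by $R$ preserves traces, determinants and the product $M:N$.
Taking $\alpha=p-2$, we see that the integrand of $\LL(u,|u|^{p-2}u)$ is
\[
|u|^{p-2}\Big[(p-1)(a^2+b^2)+c^2+d^2+\gamma(a+d)\big((p-1)a+d\big)\Big],
\]
which gives \eqref{id}.

Every $v\in(C^1_0(\Omega))^2$ satisfies $\int_\Omega\det\nabla v\,dx=0$.
Indeed, for smooth $v$ one has
$\det\nabla v=\de_1(v_1\de_2v_2)-\de_2(v_1\de_1v_2)$, and the general case
follows by mollification. For $v=|u|^{(p-2)/2}u$, formula \eqref{chain}
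gives $\det\nabla v=\frac p2|u|^{p-2}(ad-bc)$. Therefore
\[
Z=\int_\Omega|u|^{p-2}ad\,dx=\int_\Omega|u|^{p-2}bc\,dx .
\]
Applying $(p-1)s^2+t^2\ge2\sqrt{p-1}\,|st|$ to the pairs $(a,d)$ and $(b,c)$,
we obtain \eqref{amgm}.
\end{proof}

\begin{theorem}[Cialdea and Maz'ya]\label{main}
The $L^p$-dissipativity of $E$ is equivalent to
\begin{equation}\label{crit}
\left(\frac12-\frac1p\right)^2\le\frac{2(\nu-1)(2\nu-1)}{(3-4\nu)^2},
\end{equation}
the right-hand side being read as $-\infty$ for $\nu=3/4$.
\end{theorem}

\begin{proof}
Since $\LL$ is symmetric, neither \eqref{def} nor \eqref{crit} changes when
$p$ is replaced by $p'$. So let $p\ge2$. Because
$8(\nu-1)(2\nu-1)=(3-4\nu)^2-1$ and $3-4\nu=(2+\gamma)/\gamma$, condition
\eqref{crit} reads $p|\gamma|\le2\sqrt{p-1}\,|2+\gamma|$. As
$2\sqrt{p-1}\le p$, this forces $|\gamma|\le|2+\gamma|$, that is,
$1+\gamma\ge0$. Thus \eqref{crit} is equivalent to
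\[
\delta:=2\sqrt{p-1}\,(2+\gamma)-p|\gamma|\ge0 .
\]

\emph{Necessity.} Fix $\f\in C^1_0(\Omega)$ with $\f\ge0$, $\f\not\equiv0$,
and let $s=-\sqrt{p-1}\,\sgn\gamma$. For small $\e>0$ take
\begin{equation}\label{test}
u_\e=\f\,\big(1+\e\sin\theta,\ \e s\sin\theta\big),\qquad
\theta=(x_1+x_2)/\e^2 .
\end{equation}
Where $\f=0$ we have $\nabla\f=0$, and so $\nabla u_\e=0$. Uniformly on the
set where $\f>0$,
\[
|u_\e|=\f\,(1+O(\e)),\quad R=I+O(\e),\quad
\e\nabla u_\e=\f\cos\theta\begin{pmatrix}1&1\\s&s\end{pmatrix}+O(\e).
\]
Hence $\e\,(a,b,c,d)=(1,1,s,s)\,\f\cos\theta+O(\e)$, and \eqref{id} gives
\[
\e^2\LL(u_\e,|u_\e|^{p-2}u_\e)
=\big[2(p-1)(2+\gamma)+p\gamma s\big]\int_\Omega\f^p\cos^2\theta\,dx+O(\e).
\]
The bracket equals $\sqrt{p-1}\,\delta$. By the Riemann--Lebesgue lemma the
integral tends to $\frac12\int_\Omega\f^p\,dx>0$ as $\e\to0$. If $E$ is
$L^p$-dissipative, it follows that $\delta\ge0$.

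\emph{Sufficiency.} If \eqref{crit} holds, then $1+\gamma\ge0$ and
$\delta\ge0$. By \eqref{id} and \eqref{amgm},
\[
\LL(u,|u|^{p-2}u)\ge
\big[2\sqrt{p-1}\,(1+\gamma)+2\sqrt{p-1}-p|\gamma|\big]\,|Z|
=\delta\,|Z|\ge0 .\qedhere
\]
\end{proof}

\begin{remark}
The matrix with rows $(1,1)$ and $(s,s)$ gives equality in both pointwise
inequalities behind \eqref{amgm}, and it has rank one. This is how
\eqref{test} was chosen. The cut-off $\f$ is harmless because it does not
alter the direction of $u_\e$ and its gradient contributes only terms of
lower order.
\end{remark}

\section{Dissipativity of systems without mixed derivatives}\label{sec:sys}

We return to complex valued functions and to arbitrary $n$ and $m$. For an
$m\times m$ matrix $M$ and $\lambda,\omega\in\C^m$ with $|\omega|=1$, the
expression that occurs in \cite{CM06} is
\begin{align*}
P_p(M,\lambda,\omega)={}&\Re\lan M\lambda,\lambda\ran
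-(1-2/p)^2\Re\lan M\omega,\omega\ran\,(\Re\lan\lambda,\omega\ran)^2\\
&-(1-2/p)\Re\big(\lan M\omega,\lambda\ran-\lan M\lambda,\omega\ran\big)
\Re\lan\lambda,\omega\ran .
\end{align*}
Let $T^\omega_t\lambda=\lambda+(t-1)\,\omega\Re\lan\lambda,\omega\ran$ be the
real-linear map that stretches the direction $\omega$ by the factor $t$.
Then $T^\omega_sT^\omega_t=T^\omega_{st}$, and expanding the scalar product
gives the factorization (used also in \cite{DLP})
\begin{equation}\label{P}
P_p(M,\lambda,\omega)
=\Re\lan MT^\omega_{2/p}\lambda,\,T^\omega_{2/p'}\lambda\ran .
\end{equation}
In particular $P_p(M,\lambda,\omega)=P_{p'}(M^*,\lambda,\omega)$. For $p<2$,
condition \eqref{def} is the $L^{p'}$-dissipativity of the operator with
coefficients $(\A^{kh})^*$. In both proofs below we may therefore assume
$p\ge2$. The chain rule then reads
\begin{equation}\label{chain2}
\de_h(|u|^{p-2}u)=|u|^{p-2}\,T^{u/|u|}_{p-1}\de_hu ,
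\end{equation}
where $u/|u|$ stands for any fixed unit vector at the zeros of $u$.

The next statement is \cite[Theorem 2]{CM06} when $n=2$. For bounded
coefficients and any $n$, compare \cite[Theorem 1.1(ii)]{DLP}.

\begin{lemma}\label{nec}
Suppose that \eqref{A} is $L^p$-dissipative, and let $x_0$ be a Lebesgue
point of its coefficients. Then
\[
P_p(\A^{hk}(x_0)\xi_h\xi_k,\lambda,\omega)\ge0
\]
for all $\xi\in\R^n$ and all $\lambda,\omega\in\C^m$ with $|\omega|=1$.
\end{lemma}

\begin{proof}
We may assume $\xi\ne0$. With $0\le\f\in C^1_0(\Omega)$ take
\[
u_\e=\f\,\big(\omega+\e\sin\theta\;T^\omega_{2/p}\lambda\big),\qquad
\theta=\lan\xi,x\ran/\e^2 .
\]
Where $\f>0$ we have $|u_\e|=\f\,(1+O(\e))$ and $u_\e/|u_\e|=\omega+O(\e)$;
elsewhere $\nabla u_\e=0$. By \eqref{chain2} and $(p-1)\,2/p=2/p'$,
\begin{align*}
\e\,\de_ku_\e&=\xi_k\,\f\cos\theta\;T^\omega_{2/p}\lambda+O(\e),\\
\e\,\de_h(|u_\e|^{p-2}u_\e)&=\xi_h\,\f^{p-1}\cos\theta\;
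T^\omega_{2/p'}\lambda+O(\e)
\end{align*}
uniformly. The coefficients are integrable on the support of $\f$, so
\eqref{P} and the Riemann--Lebesgue lemma give
\[
0\le\lim_{\e\to0}\e^2\Re\LL(u_\e,|u_\e|^{p-2}u_\e)
=\frac12\int_\Omega\f^p\,P_p(\A^{hk}(x)\xi_h\xi_k,\lambda,\omega)\,dx .
\]
Now choose $\f(x)=\psi((x-x_0)/r)$ with $0\le\psi\in C^1_0(\R^n)$,
$\psi\not\equiv0$, divide by $r^n$ and let $r\to0$.
\end{proof}

\begin{theorem}[{\cite[Theorem 6]{CM06}}]
Let $\A^1,\dots,\A^n$ be $m\times m$ matrices with complex entries in
$L^1_{\rm loc}(\Omega)$. Then $\de_h(\A^h(x)\de_h)$ is $L^p$-dissipative
if and only if, for almost every $x\in\Omega$,
\[
P_p(\A^h(x),\lambda,\omega)\ge0\qquad
(h=1,\dots,n;\ \ \lambda,\omega\in\C^m,\ |\omega|=1).
\]
\end{theorem}

\begin{proof}
\emph{Necessity.} In Lemma \ref{nec} let $\xi$ be the $h$-th coordinate
vector.

\emph{Sufficiency.} Write $\omega=u/|u|$. By \eqref{chain2} and \eqref{P},
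\[
\Re\LL(u,|u|^{p-2}u)=\sum_{h=1}^n\int_\Omega|u|^{p-2}\,
P_p\big(\A^h,\,T^\omega_{p/2}\de_hu,\,\omega\big)\,dx\ge0 .\qedhere
\]
\end{proof}

\end{document}
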